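\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Linear Estimation of Weighted Matchings\\ in Data Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Bury and Schwiegelshohn
(2015) that a streaming $\lambda$-estimator for the size of a maximum matching
yields an $O(\lambda^4)$-estimator for the weight of a maximum weighted
matching. We estimate the matching size above each weight threshold and return
a fixed linear combination of the answers. The analysis is one sum of
inequalities, with no induction, case distinction or charging. It gives the
factor $4\lambda$ with the original space and failure probability, and with
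finer thresholds the factor $2(1+\varepsilon)\lambda$ of Grigorescu,
Monemizadeh, and Zhou (2016). It also applies to the original algorithm. In
addition, we show that no way of combining these answers achieves a factor
below $2\lambda$.
\end{abstract}

\section{Introduction}
A matching can have $n/2$ edges, so a streaming algorithm with sublinear space
cannot hope to store a good one. It may still be able to estimate the value of
an optimal matching. Most such estimators are designed for unweighted graphs,
and a general reduction carries them over to weighted graphs. We first review
the estimators and the known proofs of this reduction.

\paragraph{Matching}
Kapralov, Khanna, and Sudan~\cite{KKS14} estimated the matching size in random
order streams up to a polylogarithmic factor in polylogarithmic space, and
Farhadi, Hajiaghayi, and Monemizadeh~\cite{FHM26} recently obtained a constant
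factor. For adversarial order, Esfandiari et al.~\cite{EHL15} gave a constant
factor in sublinear space on graphs of bounded arboricity. For the same graphs
in dynamic streams, the space bound $\tilde O(n^{4/5})$ of \cite{BS15,CCE16}
was improved to $\tilde O(n^{2/3})$ by McGregor~\cite{McG26}.

\paragraph{Weighted Matching}
Crouch and Stubbs~\cite{CS14} compute an unweighted matching among the edges
above each of a geometric sequence of weight thresholds and merge these
matchings greedily. An estimator returns no edges that could be merged. Bury
and Schwiegelshohn~\cite{BS15} showed that the estimates alone suffice, turning
a factor $\lambda$ into $O(\lambda^4)$. Their algorithm takes differences of
estimates and keeps only those that pass two tests. Their proof classifies the
thresholds as good and significant, bounds the error of each difference, and
charges the discarded thresholds to the others.

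Grigorescu, Monemizadeh, and Zhou~\cite{GMZ16} improved the factor to
$2(1+\varepsilon)\lambda$, a result that also appears in the journal
paper~\cite{BGM19}. The proof in~\cite{GMZ16} is the simplest one we know of.
It makes the estimates monotone and then imitates the greedy merge by a
recurrence on counters. An induction with two cases relates the counters to the
estimates, a further lemma compares their partial sums with those of a
matching, and a domination argument passes from partial sums to weights.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|l}
Reference & Approx.\ factor & Estimator calls & Combination of the estimates\\
\hline\hline
\cite{BS15} & $O(\lambda^4)$ & $\lfloor\log_2 W\rfloor+1$
  & filtered differences\\
\cite{GMZ16} & $2(1+\varepsilon)\lambda$ & $O(\varepsilon^{-1}\log W)$
  & running maximum, recurrence\\
\hline
here & $4\lambda$ & $\lfloor\log_2 W\rfloor+1$ & linear\\
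here & $2(1+\varepsilon)\lambda$ & $O(\varepsilon^{-1}\log W)$ & linear\\
\hline
here (lower bound) & $\geq 2\lambda$ & all thresholds & arbitrary
\end{tabular}
\caption{Reductions from weighted to unweighted matching estimation, for
weights in $[1,W]$ and an unweighted factor $\lambda$.}
\label{tbl:overview}
\end{table}

\subsubsection*{Techniques and Contribution}
Table~\ref{tbl:overview} compares the reductions. Our main contribution
(Section~\ref{sec:weighted}) is a simpler proof of the following statement.

\begin{theorem}[informal version]
A fixed linear combination of $O(\log W)$ $\lambda$-estimates of unweighted
matching sizes is a $4\lambda$-estimate of the maximum weight of a matching.
\end{theorem}

Both earlier algorithms try to infer how many edges of each weight class some
good matching contains. This requires subtracting estimates, and much of their
analysis is spent on controlling the differences. We never subtract estimates.
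The matching sizes above the thresholds, summed with fixed positive
coefficients, already approximate the optimal weight, and such a sum inherits
the relative error of its terms. It does not even matter whether the estimates
are consistent with one another.

The ingredients are known. The threshold graphs are those of \cite{CS14,BS15}.
That a greedy matching is maximal in all of them at once is used
in~\cite[Lemma~3]{BS15}, building on Uehara and Chen~\cite{UC00}. Summing this
fact over the thresholds is the classical analysis of the greedy algorithm by
Jenkyns~\cite{Jen76} and Korte and Hausmann~\cite{KH78}, and
Lemma~\ref{lem:sum} is their argument with rounded weights. For minimum
spanning trees, a linear combination of threshold statistics was used as an
estimator by Chazelle, Rubinfeld, and Trevisan~\cite{CRT05}, and in dynamic
streams by Ahn, Guha, and McGregor~\cite{AGM12}. What we add is the observation
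that the intermediate sum in the greedy analysis can itself serve as the
estimator, which replaces the machinery of \cite{BS15,GMZ16}. We are not aware
of an earlier proof of the reduction along these lines.

The main theorem of~\cite{BS15} is formally a statement about one particular
algorithm. We derive that statement as well (Corollary~\ref{cor:bs}). Our lower
bound (Section~\ref{sec:lower}), which the proof does not need, shows that
nothing is lost by being linear.

\begin{theorem}[informal version]
No function of $\lambda$-estimates for the threshold graphs approximates the
maximum weight of a matching within a factor smaller than $2\lambda$.
\end{theorem}

\subsection{Preliminaries}
Let $G=(V,E,w)$ be a graph on $n$ nodes with weights $w:E\to[1,W]$. We write
$w(N)=\sum_{e\in N}w(e)$ for $N\subseteq E$, and $M^*$ for a matching of
maximum weight. For $\lambda\geq1$, a number $\widehat x$ is a
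\emph{$\lambda$-estimate} of $x$ if $x/\lambda\leq\widehat x\leq x$.

The conventions on streams are those of~\cite{BS15}. Every insertion or
deletion carries the weight of its edge. Thus the updates of weight at least a
given threshold form a stream of the same kind (insertion-only, dynamic, or
random order) for the corresponding subgraph. If the unweighted estimator works
only on a class of graphs, these subgraphs must belong to the class, as they do
for planar graphs and graphs of bounded arboricity. A weight or an estimate
occupies $O(1)$ words.

\setcounter{theorem}{0}

\section{Weighted Matching}
\label{sec:weighted}
Fix $\gamma>1$ and let $t=\lfloor\log_\gamma W\rfloor$. For $i=0,\ldots,t$ put
\[
 r_i=\gamma^i,\qquad d_i=r_i-r_{i-1}>0,\qquad
 E_{\geq i}=\{e\in E: w(e)\geq r_i\},
\]
where $r_{-1}=0$. Let $\nu_i$ be the size of a maximum matching in
$(V,E_{\geq i})$.

\subsubsection*{Algorithm and Analysis}
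Algorithm~\ref{alg:linear} estimates the sum $\frac12\sum_i d_i\nu_i$ term by
term. For $\gamma=2$ its output is
$\frac12(\widehat S_0+\widehat S_1+2\widehat S_2+\dots+2^{t-1}\widehat S_t)$.

\begin{algorithm}[h]
\caption{Linear Estimation of the Matching Weight}
\label{alg:linear}
\begin{algorithmic}
\Require Stream of $G=(V,E,w)$, unweighted estimator $A$
\Ensure Estimate of $w(M^*)$
\For{$i=0,\ldots,t$ in parallel}
  \State $\widehat S_i\gets$ output of $A$ on the substream of
         $(V,E_{\geq i})$
\EndFor
\State \Return $\widehat W=\frac12\sum_{i=0}^t d_i\widehat S_i$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:sum}
$\displaystyle \frac{w(M^*)}{\gamma}\leq\sum_{i=0}^t d_i\nu_i\leq 2\,w(M^*)$.
\end{lemma}
\begin{proof}
An edge $e$ with $r_j\leq w(e)<\gamma r_j$ lies in $E_{\geq i}$ exactly for
$i\leq j$, and $d_0+\dots+d_j=r_j$. Summing over the edges of any set
$N\subseteq E$ gives
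\begin{equation}
\label{eq:layers}
 \frac{w(N)}{\gamma}\leq\sum_{i=0}^t d_i\,|N\cap E_{\geq i}|\leq w(N).
\end{equation}
Let $M$ be the greedy matching: scan the edges from heaviest to lightest and
keep each edge that is disjoint from those already kept. The edges of
$E_{\geq i}$ are scanned first, so each of them contains one of the
$2|M\cap E_{\geq i}|$ endpoints of $M\cap E_{\geq i}$. A matching uses each of
these nodes at most once. Since $M^*\cap E_{\geq i}$ is a matching, we get
\[
 |M^*\cap E_{\geq i}|\leq\nu_i\leq 2\,|M\cap E_{\geq i}|.
\]
Multiply by $d_i$ and sum over $i$. By~\eqref{eq:layers}, the left side becomes
at least $w(M^*)/\gamma$ and the right side at most $2w(M)\leq2w(M^*)$.
\end{proof}

\begin{theorem}
\label{thm:weighted}
Let $G$ have weights in $[1,W]$, let $\gamma>1$, and let
$t=\lfloor\log_\gamma W\rfloor$. Suppose that $A$ uses space $S$ and returns a
$\lambda$-estimate of the maximum matching size with failure probability at
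most $\delta$. Then Algorithm~\ref{alg:linear} uses space $O(S\cdot(t+1))$ and
as many passes as $A$, and with failure probability at most
$\delta\cdot(t+1)$ its output satisfies
\[
 \frac{w(M^*)}{2\gamma\lambda}\leq\widehat W\leq w(M^*).
\]
\end{theorem}
\begin{proof}
The algorithm runs $t+1$ copies of $A$ side by side. By the union bound, with
probability at least $1-\delta\cdot(t+1)$ we have
$\nu_i/\lambda\leq\widehat S_i\leq\nu_i$ for all $i$. Then $\widehat W$ is a
$\lambda$-estimate of $\frac12\sum_i d_i\nu_i$, and Lemma~\ref{lem:sum} gives
the claim.
\end{proof}

This completes the proof of the reduction. For $\gamma=2$ we make exactly the
calls to $A$ that are made in~\cite{BS15}, with the same space and failure
probability, and obtain $4\lambda$ in place of $O(\lambda^4)$. For
$\gamma=1+\varepsilon$ we obtain the factor of~\cite{GMZ16}.

\subsubsection*{The Original Algorithm}
Theorem~1 of~\cite{BS15} asserts that the following procedure (Algorithm~2
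there) returns an $O(\lambda^4)$-estimate for some choice of its parameters $T$
and $c$. Take $\gamma=2$ and compute $\widehat S_0,\ldots,\widehat S_t$ as
above. Set $\widehat R_t=\widehat S_t$ and $\ell=t$. For $i=t-1,\ldots,0$, if
\begin{equation}
\label{eq:tests}
 \widehat S_i>T\,\widehat S_\ell\qquad\text{and}\qquad
 \widehat S_i-\widehat S_\ell\geq c\,\widehat R_\ell,
\end{equation}
set $\widehat R_i=\widehat S_i-\widehat S_\ell$ and then $\ell=i$; otherwise
set $\widehat R_i=0$. Return $\frac25\sum_j r_j\widehat R_j$. This procedure is
the linear estimator applied to coarser estimates, so Lemma~\ref{lem:sum}
covers it too.

\begin{corollary}
\label{cor:bs}
Let $T\geq1$, $c\geq0$ and $K=\max\{T,1+c\}$. Under the assumptions of
Theorem~\ref{thm:weighted} with $\gamma=2$, and with the same space and failure
probability, this procedure returns a $5K\lambda$-estimate of $w(M^*)$.
\end{corollary}
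\begin{proof}
Assume that all calls to $A$ succeed, and let $P_i=\sum_{j\geq i}\widehat R_j$.
Since $r_j=d_0+\dots+d_j$, the output equals $\frac25\sum_i d_iP_i$.

Let $\ell\geq i$ be the value of the variable once index $i$ has been handled.
The sum $P_i$ telescopes to $\widehat S_\ell$, so $P_i\leq\nu_\ell\leq\nu_i$.
Its terms are nonnegative, so $\widehat R_\ell\leq P_i$. Either $\ell=i$ and
$\widehat S_i=P_i$, or a test in~\eqref{eq:tests} failed, and then
$\widehat S_i\leq TP_i$ or $\widehat S_i<(1+c)P_i$. Hence
$P_i\geq\widehat S_i/K$, and $P_i$ is a $K\lambda$-estimate of $\nu_i$. By
Lemma~\ref{lem:sum}, the output lies between $w(M^*)/(5K\lambda)$ and
$\frac45w(M^*)$.
\end{proof}

The choice $T=1$, $c=0$ gives the factor $5\lambda$ and thus proves Theorem~1
of~\cite{BS15} as stated there. The choice made in that paper,
$T=8\lambda^2-2\lambda$ and $c=\frac25T+5\lambda$, gives $O(\lambda^3)$.

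\subsection{Applications}
Let $W$ be polynomial in $n$ and $\varepsilon\in(0,1)$ constant, so that
$O(\log n)$ thresholds suffice.

\subsubsection*{Dynamic Streams}
For graphs of constant arboricity at most $\alpha$, the algorithm of
McGregor~\cite[Theorem~1]{McG26} returns, after rescaling, a
$(1+\varepsilon)(\alpha+2)$-estimate of the matching size with high
probability, in one pass and $\tilde O(n^{2/3})$ space.
Theorem~\ref{thm:weighted} turns it into a
$2(1+\varepsilon)^2(\alpha+2)$-estimate of the matching weight in
$\tilde O(n^{2/3})$ space. The reduction of~\cite{GMZ16} would give the same
bounds.

\subsubsection*{Random Order Streams}
Here all copies of $A$ depend on the same permutation. This is harmless for
Theorem~\ref{thm:weighted}, which uses no independence, but the union bound is
useful only if $\delta<1/(t+1)$. Linearity offers an alternative for estimators
with a guarantee in expectation. If $\mathbb E[\widehat S_i]$ is a
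$\lambda$-estimate of $\nu_i$ for every $i$, then by Lemma~\ref{lem:sum}
$\mathbb E[\widehat W]$ is a $2\gamma\lambda$-estimate of $w(M^*)$, whatever
the number of thresholds.

\section{Lower Bound}
\label{sec:lower}
For $\tau\geq1$, let $\nu_G(\tau)$ be the size of a maximum matching among the
edges of $G$ of weight at least $\tau$. A \emph{threshold reduction} receives
$n$, $W$, and a $\lambda$-estimate of $\nu_G(\tau)$ for every $\tau$, and
outputs a function of these data. Algorithm~\ref{alg:linear} and the algorithms
of \cite{BS15,GMZ16} are of this form. The next theorem limits such reductions;
it is not a space bound for general streaming algorithms.

\begin{theorem}
Let $\lambda\geq1$. If a threshold reduction returns a $\rho$-estimate of the
maximum weight of a matching for all graphs and all valid $\lambda$-estimates,
then $\rho\geq2\lambda$.
\end{theorem}
\begin{proof}
Let $k\geq1$ be an integer and $W=2k-1$. The graph $G$ has the nodes
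$1-k,\ldots,k$, and distinct nodes $a,b$ with $a+b\geq1$ are joined by an edge
of weight $a+b$. The weight of a matching is the sum of its nodes, which is at
most $k(k+1)/2$. For $\tau\in\{1,\ldots,W\}$, the pairs $\{a,\tau-a\}$ with
$\tau/2<a\leq k$ are disjoint edges of weight $\tau$. Each
$a\in\{1,\ldots,k\}$ satisfies $\tau/2<a$ for $2a-1$ values of $\tau$, so
\[
 \sum_{\tau=1}^{W}\nu_G(\tau)\geq\sum_{a=1}^k(2a-1)=k^2 .
\]
Let $G'$ consist of disjoint edges, $\nu_G(\tau)-\nu_G(\tau+1)$ of weight
$\tau$ for each $\tau\in\{1,\ldots,W\}$. Then $\nu_{G'}=\nu_G$, and $G'$ is
itself a matching of weight $\sum_{\tau=1}^W\nu_G(\tau)\geq k^2$.

Take positive integers $p,q$ with $1\leq p/q\leq\lambda$. Consider $q$ disjoint
copies of $G$ and, as a second instance, $p$ disjoint copies of $G'$, padded
with isolated nodes to the same size. The numbers $q\,\nu_G(\tau)$ are valid
$\lambda$-estimates for both instances, and on these numbers the reduction has
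a single output $X$. The first instance forces $X\leq qk(k+1)/2$ and the second
forces $X\geq pk^2/\rho$. Thus $\rho\geq\frac pq\cdot\frac{2k}{k+1}$. Letting
$k\to\infty$ and $p/q\to\lambda$ proves the claim.
\end{proof}

\end{document}
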